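\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{The optimal correlation condition\\ for the semicircle law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small the correlations between the entries of a random
symmetric matrix must be to force the semicircle law. For entries with bounded
moments and asymptotically normalized rows, it suffices that every $k$ has a
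multiple $\ell$ such that products of $\ell$ distinct entries have expectation
$O(N^{-\ell/2+\ell/k})$. Every sequence of decay exponents violating this
criterion admits a counterexample. The theorem of Hochst\"attler, Kirsch and
Warzel requires the rate $N^{-\ell/2}$ for all $\ell$, and in the presence of
arbitrary further factors. We also find all limiting eigenvalue distributions
that occur when their rate is replaced by $N^{-\alpha\ell}$ with $0<\alpha<1/2$.
\end{abstract}

\section{Introduction}

By an \emph{ensemble} we mean a sequence $X_N$ of real symmetric random
$N\times N$ matrices. We label the entries by \emph{positions} $e=\{i,j\}$, so
that $X_N(e)=X_N(i,j)=X_N(j,i)$. Let $\lambda_1,\dots,\lambda_N$ be the
eigenvalues of $A_N=X_N/\sqrt N$ and put
\[
\sigma_N=\frac1N\sum_{j=1}^N\delta_{\lambda_j}\,.
\]
We say that the \emph{semicircle law} holds if $\sigma_N$ converges weakly in
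probability to the measure $\sigma_{sc}$ with density
$\frac1{2\pi}\sqrt{4-x^2}$ on $[-2,2]$. For independent standardized entries
this is Wigner's theorem, see \cite{AGZ}.

Hochst\"attler, Kirsch and Warzel \cite{HKW} replaced independence by two
conditions on mixed moments:
\begin{align}
\Big|\E\Big(\prod_{\nu=1}^{\ell}X_N(e_\nu)\prod_{\rho=1}^{m}X_N(f_\rho)\Big)\Big|
&\le C_{\ell,m}\,N^{-a_\ell},\label{eq:au1}\\
\E\Big(\prod_{\nu=1}^{\ell}X_N(e_\nu)^2\Big)&\to1 .\label{eq:au2}
\end{align}
Both are required for all $\ell,m\ge0$, uniformly in positions
$e_1,\dots,e_\ell$ which differ from each other and from $f_1,\dots,f_m$. We
always take $a_0=0$. The main theorem of \cite{HKW} states that the semicircle
law holds if $a_\ell=\ell/2$. Such ensembles are called \emph{approximately
uncorrelated}.

Later work has strengthened the conclusion while keeping this rate. Fleermann,
Kirsch and Kriecherbauer \cite{FKK} call an ensemble \emph{$\alpha$-almost
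uncorrelated} if it satisfies \eqref{eq:au1} and \eqref{eq:au2} with
$a_\ell=\alpha\ell$. For $\alpha\ge1/2$ they treat band matrices and, under
additional assumptions, almost sure convergence. Catalano, Fleermann and Kirsch
\cite{CFK} reduced these assumptions, for full matrices, to summability of the
errors in \eqref{eq:au2}. A local law for ensembles of Curie-Weiss type is
proved in \cite{FKK2}, and a recent application of \cite{HKW} is given in
\cite{BT}. We know of no general result for $\alpha<1/2$.

There are also criteria of a different kind. Krajewski, Tanasa and Vu
\cite{KTV} impose a bound on every joint cumulant, including those with
repeated entries, and observe that invariant ensembles show their bounds to be
sharp. Martingale conditions are used in \cite{GNT,MPP}. For independent
entries, Chin \cite{Chin} characterizes the semicircle law in terms of the
variances.

In this paper we find the optimal criterion of the type introduced in
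\cite{HKW}, for full matrices and on the global scale. The factors
$X_N(f_\rho)$ in \eqref{eq:au1} can be dropped, apart from a bound on the
moments of single entries. Decay is needed only for a sparse set of large
$\ell$, and only with $a_\ell=\ell/2-o(\ell)$. Condition \eqref{eq:au2} can be
replaced by a necessary and sufficient condition on the rows. We characterize
the sequences $(a_\ell)$ which force the semicircle law, both with and without
the factors $X_N(f_\rho)$, and we determine all limit distributions for
$\alpha<1/2$.

The results are stated in Section~\ref{sec:results}, and their positive parts
are proved in Section~\ref{sec:proof}. Section~\ref{sec:spin} contains a
counterexample with entries $\pm1$. In Section~\ref{sec:inv} we use
orthogonally invariant ensembles to prove the remaining converse statements.

\section{The semicircle law}\label{sec:results}

Let
\[
\gamma_\ell(N)=\max\big|\E\big(X_N(e_1)\cdots X_N(e_\ell)\big)\big|,
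\]
where the maximum runs over \emph{distinct} off-diagonal positions.

\begin{definition}\label{def:weak}
An ensemble has \emph{bounded moments} if
$\sup_{N,e}\E|X_N(e)|^p<\infty$ for all $p$. It is \emph{weakly uncorrelated}
if it has bounded moments and every $k\in\N$ has a multiple $\ell$ such that
\[
\gamma_\ell(N)=O\big(N^{-\ell/2+\ell/k}\big)\qquad(N\to\infty).
\]
\end{definition}

Approximately uncorrelated ensembles are weakly uncorrelated. Given bounded
moments, it is enough to have $\gamma_\ell(N)=O(N^{-a_\ell})$ with
$a_\ell/\ell\to1/2$ along $\ell=1!,2!,3!,\dots$. The definition also covers
entries which are martingale differences in some order. These have
$\gamma_\ell=0$, but need not satisfy \eqref{eq:au1}.

The normalization of the rows is measured by
\[
d_i=\frac1N\sum_{j\ne i}X_N(i,j)^2,\qquad
\Delta_p(N)=\frac1N\sum_{i=1}^N|d_i-1|^p .
\]

\begin{theorem}\label{th:main}
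Let $X_N$ be weakly uncorrelated.
\begin{enumerate}
\item The semicircle law holds if and only if $\Delta_1(N)\to0$ in probability.
\item All moments of $\sigma_N$ converge almost surely to those of
$\sigma_{sc}$ if and only if $\Delta_p(N)\to0$ almost surely for all $p\in\N$.
In this case $\sigma_N\to\sigma_{sc}$ weakly almost surely.
\end{enumerate}
\end{theorem}

Bounded moments and \eqref{eq:au2} for $\ell=1,2$ give $\E\Delta_2(N)\to0$. So
part~1 contains the theorem of \cite{HKW}. The condition in part~2 is automatic
for entries $\pm1$; see also Remark~\ref{rem:as}. Bounded moments cannot be
replaced by a bound on any fixed moment, see Remark~\ref{rem:mom}. The next
theorem shows that neither the exponents nor the divisibility requirement in
Definition~\ref{def:weak} can be relaxed.

\begin{theorem}\label{th:opt}
For numbers $a_\ell\ge0$ the following are equivalent.
\begin{enumerate}
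\item[(a)] The semicircle law holds for every ensemble with bounded moments
which satisfies \eqref{eq:au2} and $\gamma_\ell(N)=O(N^{-a_\ell})$ for all
$\ell$.
\item[(b)] Every $k\in\N$ has a multiple $\ell$ with $a_\ell\ge\ell/2-\ell/k$.
\end{enumerate}
\end{theorem}

For the original form of the hypothesis the answer is as follows.

\begin{theorem}\label{th:hkw}
Let $a_\ell\ge0$. Conditions \eqref{eq:au1} and \eqref{eq:au2} imply the
semicircle law if and only if
\[
\limsup_{\ell\to\infty}\,a_\ell/\ell\ \ge\ 1/2 .
\]
If this fails, there is a counterexample with entries $\pm1$.
\end{theorem}

Below the threshold, finitely many moment conditions are all that remains of
the semicircle law. We write $m_j(\mu)=\int x^j\,d\mu$ and
$m_j^{sc}=m_j(\sigma_{sc})$.

\begin{theorem}\label{th:limits}
Let $0<\alpha<1/2$ and $\delta=1/2-\alpha$, and let $n$ be the largest even
integer with $n\delta\le1$. A probability measure $\mu$ is the weak limit in
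probability of $\sigma_N$ for some $\alpha$-almost uncorrelated ensemble if and
only if
\[
m_j(\mu)=m_j^{sc}\quad(1\le j<n)\qquad\text{and}\qquad
\begin{cases}m_n(\mu)\le m_n^{sc}&\text{if }n\delta<1,\\
m_n(\mu)<\infty&\text{if }n\delta=1.\end{cases}
\]
\end{theorem}

For example, $\frac12(\delta_{-1}+\delta_1)$ is a limit for $\alpha=1/4$. By
Gauss quadrature, finitely supported limits occur for every $\alpha<1/2$.

\section{Proof of the semicircle law}\label{sec:proof}

We do not compute expected traces. Instead we show that sums over self-avoiding
paths satisfy the Chebyshev recursion up to a small error. The corresponding
exact recursion for non-backtracking paths in sign matrices is well known, see
Sodin \cite{Sodin}. The new ingredient is Lemma~\ref{lem:sieve}, which bounds
path sums by correlations of distinct entries.

If the moments are bounded, then $\max_i|A_N(i,i)|\to0$ almost surely, by the
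Borel-Cantelli lemma. Deleting the diagonal therefore moves the eigenvalues by
$o(1)$ uniformly, which affects none of our assertions. In this section we
assume that $A=A_N$ has zero diagonal.

We write $\tau=\frac1N\tr$ and $\|B\|_q=\tau(|B|^q)^{1/q}$. The operator norm
is $\|B\|$, and $\|B\|_{\HS}$ is the unnormalized Hilbert-Schmidt norm. Thus
\begin{equation}\label{eq:schatten}
\|B\|_q\le N^{-\min(1/q,\,1/2)}\,\|B\|_{\HS}\qquad(q\ge1).
\end{equation}
The polynomials given by $U_0=1$, $U_1=x$ and $U_k=xU_{k-1}-U_{k-2}$ are monic
and orthonormal for $\sigma_{sc}$. Put $D=\diag(d_1,\dots,d_N)$, $P_0=I$ and
\[
P_s(i,j)=\sum_{\substack{u_0=i,\,u_1,\dots,u_s=j\\ \text{distinct}}}
A(u_0,u_1)\cdots A(u_{s-1},u_s)\qquad(s\ge1).
\]
For $s\ge1$ the matrix $P_s$ has zero diagonal. The error in the recursion is
\[
R_s=AP_{s-1}-P_s-DP_{s-2}\qquad(s\ge2).
\]
Note that $R_2=0$. The proof rests on two propositions, of which the second is
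deterministic.

\begin{proposition}\label{prop:prob}
Let $s\ge2$ and $\delta\ge0$, and let $\ell$ be a multiple of $2\cdot s!$.
Suppose that $X_N$ has bounded moments and
$\gamma_\ell(N)=O(N^{-\ell/2+\ell\delta})$. Then
\[
\big\|\,\|R_s\|_{\HS}\big\|_{L^{\ell/s}}\le C\eta_s,\qquad
\eta_s=\max\big(1,N^{s\delta-1/2}\big).
\]
\end{proposition}

\begin{proposition}\label{prop:det}
Let $n\ge2$ be even. For $1\le k\le n$ put
\[
\varepsilon_k=\|D-I\|_{n/2}+\sum_{s=2}^k\|R_s\|_{n/s}\,.
\]
If $\varepsilon_n\le M$, then $\|A\|_n\le C$ and
$|\tau(U_k(A))|\le C\varepsilon_k$, with $C$ depending only on $n$ and $M$.
Moreover, one always has
\begin{equation}\label{eq:four}
|\tau(A^4)-2\tau(D^2)|\le\|A\|_2\|R_3\|_2+\|R_4\|_2 .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $s$ and $p$, use Definition~\ref{def:weak} with a multiple $k\ge ps$ of
$2\cdot s!$. Proposition~\ref{prop:prob} applies with $\delta=1/k$ and
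$\eta_s=1$. Hence $\|R_s\|_{\HS}$ is bounded in every $L^p$. By
\eqref{eq:schatten} and the Borel-Cantelli lemma,
\begin{equation}\label{eq:Rzero}
\|R_s\|_q\to0\quad\text{almost surely, for all $s$ and all }q<\infty .
\end{equation}
We also note that $\E\Delta_p$ is bounded for each $p$, and that
$\Delta_p^2\le\Delta_1\Delta_{2p-1}$. So if $\Delta_1\to0$ in probability, then
all $\Delta_p\to0$ in probability.

Suppose that all $\Delta_p$ tend to zero, in probability or almost surely. By
Proposition~\ref{prop:det} and \eqref{eq:Rzero}, $\tau(U_k(A))\to0$ in the same
sense for all $k\ge1$. Thus the moments of $\sigma_N$ converge to those of
$\sigma_{sc}$, and weak convergence follows.

Conversely, assume the semicircle law. For every even $n$ the variable
$\varepsilon_n$, and hence $\|A\|_n$, is bounded in probability. Therefore
$\tau(A^2)\to1$ and $\tau(A^4)\to2$ in probability. As $\tau(D)=\tau(A^2)$, we
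obtain from \eqref{eq:four}
\[
\Delta_2=\tau(D^2)-2\tau(D)+1=\tfrac12\tau(A^4)-2\tau(A^2)+1+o(1)\to0 .
\]
If all moments converge almost surely, this computation holds almost surely.
Jensen's inequality gives $\tau(D^p)\le\tau(A^{2p})$. So every $\Delta_p$ is
almost surely bounded, and therefore tends to zero almost surely.
\end{proof}

The implication (b)$\Rightarrow$(a) of Theorem~\ref{th:opt} is an immediate
consequence.

\begin{proof}[Proof of sufficiency in Theorem~\ref{th:hkw}]
The case $\ell=0$ of \eqref{eq:au1} gives bounded moments. Given $k\ge2$,
choose $\ell'\ge k^2$ with $a_{\ell'}\ge\ell'(\frac12-\frac1{2k})$, and let
$\ell$ be the least multiple of $k$ with $\ell\ge\ell'$. Then \eqref{eq:au1}
gives $\gamma_\ell(N)=O(N^{-a_{\ell'}})$, and
$a_{\ell'}\ge(\ell-k)(\frac12-\frac1{2k})\ge\ell/2-\ell/k$. So the ensemble is
weakly uncorrelated.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{th:limits}]
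Apply Proposition~\ref{prop:prob} with $\ell=2\cdot n!$. By
\eqref{eq:schatten}, for $2\le s\le n$ the norm $\|R_s\|_{n/s}$ is at most of
order $N^{-\min(s/n,1/2)}\eta_s$ in probability. This tends to zero if
$s\delta\le1/2$. Otherwise $s/n\ge s\delta>1/2$, and it equals $N^{s\delta-1}$.
As above, \eqref{eq:au2} gives $\|D-I\|_{n/2}\to0$ in probability. Hence
$\varepsilon_n$ is bounded in probability, and $\varepsilon_k\to0$ in
probability whenever $k\le n$ and $k\delta<1$.

By Proposition~\ref{prop:det}, $m_n(\sigma_N)$ is bounded in probability and
$m_k(\sigma_N)\to m_k^{sc}$ for these $k$. The conditions on $\mu$ follow by
uniform integrability for $j<n$, and by Fatou's lemma for $j=n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:prob}}

The first lemma compares a power of a sum with its part coming from disjoint
index sets. For $v=1$ it follows from Newton's identities.

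\begin{lemma}\label{lem:sieve}
Let $w$ be a real function on the $v$-element subsets of a finite set $\Omega$,
and let $p\ge2$ be even. Put
\[
S_J=\sum_{I\supseteq J}w(I),\qquad S=S_\emptyset,\qquad
Q^2=\sum_{J\ne\emptyset}S_J^2,\qquad
T=\sum_{\substack{I_1,\dots,I_p\\ \text{pairwise disjoint}}}\prod_{t=1}^pw(I_t).
\]
Then $S^p\le2T+C_{p,v}\,Q^p$.
\end{lemma}

\begin{proof}
For $B\subseteq\{1,\dots,p\}$ let $c(B)=(-1)^{|B|}(1-|B|)$. The sum of $c(B)$
over all $B\subseteq B'$ equals $1$ if $|B'|\le1$, and $0$ otherwise. Applying
this to $B'=\{t:x\in I_t\}$ for every $x\in\Omega$, we get
\[
T=\sum_{J_1,\dots,J_p}\ \prod_{x\in\Omega}c(\{t:x\in J_t\})\ \prod_{t=1}^pS_{J_t}\,.
\]
The term in which all $J_t$ are empty is $S^p$. In any other nonzero term we
have $|J_t|\le v$, the coefficient is at most $p^{pv}$ in modulus, and each
point of $\bigcup J_t$ lies in at least two of the sets.

Enumerate this union as $x_1,\dots,x_u$ and write $J_t=\{x_a:a\in K_t\}$. The
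number of patterns $(u,K_1,\dots,K_p)$ is bounded in terms of $p$ and $v$. Fix
a pattern, and let $r\ge2$ be the number of nonempty $K_t$. Regard $|S_{J_t}|$
as a function of $(x_a)_{a\in K_t}$, equal to zero if two arguments coincide.
For $K_t\neq\emptyset$ its $\ell^2$-norm is at most $\sqrt{v!}\,Q$. Now sum over
$x_1,\dots,x_u$ one at a time, using
\[
\sum_x\prod_t|h_t(x)|\le\prod_t\Big(\sum_xh_t(x)^2\Big)^{1/2},
\]
which holds whenever there are at least two factors. The pattern contributes at
most $C|S|^{p-r}Q^r$. By Young's inequality,
\[
|T-S^p|\le C\sum_{r=2}^p|S|^{p-r}Q^r\le\tfrac12S^p+C'Q^p .\qedhere
\]
\end{proof}

\begin{remark}\label{rem:as}
Suppose that the moments are bounded and that the error in \eqref{eq:au2} is at
most $c_\ell(N)$. Lemma~\ref{lem:sieve} with $v=1$ and
$w(j)=(X_N(i,j)^2-1)/N$, $j\neq i$, gives
$\E|d_i-1|^p\le C(N^{-p/2}+\sum_{\ell\le p}c_\ell(N))$ for even $p$. If each
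$c_\ell$ is summable, then all $\Delta_p\to0$ almost surely. So
Theorem~\ref{th:main} contains the full matrix case of \cite[Theorem~1]{CFK}.
\end{remark}

Let $G$ be a simple graph whose vertices are divided into \emph{roots} and a
set $F$ of \emph{free} vertices. We call $G$ \emph{admissible} if every free
vertex has degree two and every cycle contains a root. In this case $F$ spans a
forest, so a nonempty $F$ meets at least $2|F|-(|F|-1)=|F|+1$ edges.
Admissibility is preserved when free vertices are turned into roots. For an
injection $\varphi$ from the roots into $\{1,\dots,N\}$ put
\[
S(G,\varphi)=\sum_\psi\ \prod_{\{u,v\}\text{ edge of }G}X_N(\psi(u),\psi(v)),
\]
where $\psi$ runs over the injective extensions of $\varphi$ to all vertices.

\begin{lemma}\label{lem:rooted}
Under the assumptions of Proposition~\ref{prop:prob}, let $G$ be admissible
with $t$ edges, $1\le t\le s$. Then, uniformly in $\varphi$,
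\[
\|S(G,\varphi)\|_{L^{\ell/t}}\le C\,N^{|F|/2}\,\eta_s\,.
\]
\end{lemma}

\begin{proof}
We use induction on $|F|$. For $F=\emptyset$ the claim follows from H\"older's
inequality. Let $F\ne\emptyset$. An edge between two roots contributes a factor
which is independent of $\psi$ and bounded in $L^\ell$. By H\"older's
inequality we may therefore assume that every edge meets $F$.

The number $p=\ell/t$ is an even integer. We apply Lemma~\ref{lem:sieve} with
$v=|F|$, where $w(I)$ is the part of $S(G,\varphi)$ with $\psi(F)=I$. In a term
of $T$ the $p$ copies of $G$ have disjoint sets of free vertices. So this term
is a product of $pt=\ell$ entries at distinct off-diagonal positions. Since
$|F|+1\le t\le s$,
\[
|\E T|\le N^{p|F|}\gamma_\ell(N)\le C\big(N^{|F|-t/2+t\delta}\big)^p
\le C\big(N^{|F|/2}\eta_s\big)^p .
\]
For $J\ne\emptyset$, the quantity $S_J$ is a sum of at most $|F|!$ terms
$S(G,\varphi')$ in which $|J|$ free vertices have become roots. By the triangle
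inequality in $L^{p/2}$ and the induction hypothesis,
\[
\|Q\|_{L^p}^2\le\sum_{J\neq\emptyset}\|S_J\|_{L^p}^2
\le C\sum_{j=1}^{|F|}N^j\,N^{|F|-j}\eta_s^2 .
\]
Taking expectations in Lemma~\ref{lem:sieve} gives the claim.
\end{proof}

We can now estimate $R_s$ for $s\ge3$. We have
\[
(AP_{s-1})(i,j)=\sum_{\substack{u_1,\dots,u_s=j\\ \text{distinct}}}
A(i,u_1)A(u_1,u_2)\cdots A(u_{s-1},u_s).
\]
The terms in which $i$ is not among the $u_t$ add up to $P_s(i,j)$, and those
with $i=u_1$ vanish. For $3\le t\le s$ let $L_t(i,j)$ be the sum of the terms
with $i=u_t$. In the terms with $i=u_2$ we sum over $u_1$ first and obtain
$d_iP_{s-2}(i,j)-\sum_{t=3}^sM_t(i,j)$, where
\[
M_t(i,j)=\sum_{\substack{u_2=i,\dots,u_s=j\\ \text{distinct}}}
A(i,u_t)^2\,A(u_2,u_3)\cdots A(u_{s-1},u_s).
\]
Hence $R_s=\sum_{t=3}^s(L_t-M_t)$. We bound the entries of these matrices in
$L^{\ell/s}$ by Lemma~\ref{lem:rooted}. Each carries the normalizing factor
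$N^{-s/2}$.
\begin{itemize}
\item For $t<s$ the graph of $L_t(i,j)$ is a cycle of length $t$ through $i$
together with a path from $i$ to $j$. With roots $i$ and $j$ there are $s-2$
free vertices, so the norm is $O(N^{-1}\eta_s)$.
\item The matrix $L_s$ is diagonal. Its graph is a cycle with root $i$ and
$s-1$ free vertices, so the norm is $O(N^{-1/2}\eta_s)$.
\item In $M_t(i,j)$ with $t<s$ we fix $u_t$, in at most $N$ ways, and split off
$X_N(i,u_t)^2$ by H\"older's inequality. A path with three roots and $s-4$ free
vertices remains, so the norm is $O(N^{-1}\eta_s)$.
\item In $M_s(i,j)$ we split off $X_N(i,j)^2$. There are $s-3$ free vertices,
so the norm is $O(N^{-3/2}\eta_s)$.
\end{itemize}
Therefore
$\big\|\|R_s\|_{\HS}\big\|_{L^{\ell/s}}^2\le\sum_{i,j}\|R_s(i,j)\|_{L^{\ell/s}}^2\le C\eta_s^2$.
\qed

\subsection{Proof of Proposition~\ref{prop:det}}

Define $V_{-1}=0$, $V_0=I$ and $V_k=AV_{k-1}-DV_{k-2}$. Induction on $k$ gives
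$V_k-P_k=\sum_{s=2}^kV_{k-s}R_s$. As $\tau(P_k)=0$ for $k\ge1$,
\begin{equation}\label{eq:V}
\tau(V_k)=\sum_{s=2}^k\tau(V_{k-s}R_s).
\end{equation}
We have $V_4=A^4-A^2D-ADA-DA^2+D^2$ and $\tau(A^2D)=\tau(D^2)$. So the case
$k=4$ yields \eqref{eq:four}.

Give the letters $A$, $D-I$ and $R_s$ the weights $1$, $2$ and $s$. The
difference $V_k-U_k(A)$ is a linear combination of words in $A$ and $D-I$ of
weight at most $k$, each containing $D-I$. By \eqref{eq:V}, $\tau(U_k(A))$ is
thus a linear combination of traces of words of weight at most $k$, each
containing a letter other than $A$. Such a word contains $A$ at most $k-2$
times. We apply H\"older's inequality for $\tau$, measuring a letter of weight
$s$ in $\|\cdot\|_{n/s}$. For $2\le k\le n$ this gives
\[
|\tau(U_k(A))|\le C\,\varepsilon_k\,(1+\|A\|_n)^{k-2}.
\]
For $k=n$ we conclude that $\|A\|_n^n\le C(1+\|A\|_n)^{n-2}$, so $\|A\|_n$ is
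bounded. Together with $\tau(A)=0$, the remaining assertions follow. \qed

\section{A spin ensemble with slowly decaying correlations}\label{sec:spin}

\begin{proposition}\label{prop:spin}
For every even $k\ge4$ there is an ensemble with entries $\pm1$ and the
following properties.
\begin{enumerate}
\item Any $k-1$ entries at distinct positions are independent and uniformly
distributed.
\item $|\E(X_N(e_1)\cdots X_N(e_\ell))|\le C_\ell N^{-\ell/2+\ell/k}$ for all
$\ell$ and all distinct positions.
\item The semicircle law fails.
\end{enumerate}
\end{proposition}

\begin{proof}[End of the proof of Theorem~\ref{th:hkw}]
If $\limsup a_\ell/\ell<1/2$, then for large even $k$ we have
$a_\ell\le(\frac12-\frac1k)\max(\ell,k)$ for all $\ell$. Take the ensemble of
Proposition~\ref{prop:spin}. Condition \eqref{eq:au2} is trivial. After
cancelling squares, the product in \eqref{eq:au1} has $\ell'\ge\ell$ distinct
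factors. For $\ell\ge1$ its expectation vanishes unless
$\ell'\ge\max(\ell,k)$, and then property~2 gives \eqref{eq:au1}.
\end{proof}

We turn to the construction. Let $n=\lfloor N/k\rfloor$, and let $G$ be an
$n\times n$ matrix of independent standard Gaussians. In the polar
decomposition $G=\Theta|G|$, the factor $\Theta$ is Haar distributed on $O(n)$
and independent of $|G|$. Take independent Haar matrices $O_1,\dots,O_k$ and,
independently, independent copies $G_1,\dots,G_k$ of $G$. With indices modulo
$k$, set
\[
Z_t=O_t^{-1}O_{t+1}\,|G_t|\,.
\]
Any $k-1$ of the $Z_t$ are independent copies of $G$, although the product of
all $k$ polar factors is the identity.

Choose disjoint sets $B_1,\dots,B_k\subseteq\{1,\dots,N\}$ of size $n$. We fill
the block $B_t\times B_{t+1}$ of $X_N$ with the signs of the entries of $Z_t$,
extend by symmetry, and put independent uniform signs in all remaining
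positions. Property~1 is then clear.

For a real square integrable function $f$ of $G$, let
$\tilde f(\Theta)=\E(f(G)\mid\Theta)$. Let $T_f$ be the operator on $L^2(O(n))$
with kernel $\tilde f(O^{-1}O')$. Then $\|T_f\|_{\HS}\le\|f\|_{L^2}$ and
\begin{equation}\label{eq:trace}
\E\big(f_1(Z_1)\cdots f_k(Z_k)\big)=\tr\,(T_{f_1}\cdots T_{f_k}).
\end{equation}
We estimate this trace by the representation theoretic method familiar from
quasirandom groups \cite{Gowers}, combined with a standard Gaussian inequality.

\begin{lemma}\label{lem:gauss}
Let $\xi,\xi'$ be jointly Gaussian vectors, each standard, with cross
covariance matrix $\Gamma$. If $f\in L^2$ is orthogonal to all polynomials of
degree less than $d$, then
$|\E(f(\xi)f(\xi'))|\le\|\Gamma\|^d\,\E(f(\xi)^2)$.
\end{lemma}

\begin{proof}
Rotate $\xi$ and $\xi'$ separately so that $\Gamma$ becomes diagonal, with
entries $\rho_i$ satisfying $|\rho_i|\le\|\Gamma\|\le1$. The orthonormal Hermite
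polynomials then satisfy
$\E(h_a(\xi)h_b(\xi'))=\delta_{ab}\prod_i\rho_i^{a_i}$. Expand both factors and
use the Cauchy-Schwarz inequality.
\end{proof}

We will also use that any $r\times r$ submatrix $O_{[r]}$ of a Haar matrix in
$O(n)$ satisfies
\begin{equation}\label{eq:corner}
\E\|O_{[r]}\|^{2d}\le C_{r,d}\,n^{-d}.
\end{equation}
This holds because each entry is a coordinate of a uniform unit vector.

\begin{lemma}\label{lem:op}
Suppose that $f$ depends only on an $r\times r$ submatrix of $G$, is orthogonal
to all polynomials of degree less than $d$, and has $\|f\|_{L^2}\le1$. Then
$\|T_f\|\le Cn^{-d/2}$, and the Schatten norm of order $k$ satisfies
\[
\|T_f\|_{S_k}\le Cn^{-d/2+d/k}.
\]
The constant $C$ depends only on $r$ and $d$.
\end{lemma}

\begin{proof}
The group $O(n)\times O(n)$ acts unitarily on functions of $G$ by
$(\pi(O,O')f)(G)=f(O^{-1}GO')$. Put $\Psi_f=\langle\pi(\cdot)f,f\rangle$. The
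cross covariance of the relevant submatrices of $G$ and $O^{-1}GO'$ is the
tensor product of $r\times r$ submatrices of $O$ and $O'$. By
Lemma~\ref{lem:gauss} and \eqref{eq:corner}, $\|\Psi_f\|_{L^2}\le Cn^{-d}$.

The functions of $\Theta$ form an invariant subspace. By the Peter-Weyl
theorem, it is the sum of the spaces of matrix coefficients of the irreducible
representations $\rho$ of $O(n)$. The space belonging to $\rho$ is irreducible
under $\pi$ and has dimension $d_\rho^2$, where $d_\rho=\dim\rho$. Let $f_\rho$
be the projection of $f$ onto it. Then $\Psi_f=\Psi_{f_\rho}+\Psi_{f-f_\rho}$.
Both summands are positive definite functions on a compact group, so their
inner product is nonnegative. By Schur orthogonality,
\[
\|f_\rho\|_{L^2}^2/d_\rho=\|\Psi_{f_\rho}\|_{L^2}\le\|\Psi_f\|_{L^2}\le Cn^{-d}.
\]
Since $T_f$ is a convolution operator, its norm is the supremum of the norms of
the matrices $\int\tilde f(\Theta)\rho(\Theta)\,d\Theta$. Plancherel's formula
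now gives
\[
\|T_f\|^2\le\sup_\rho\|f_\rho\|_{L^2}^2/d_\rho\le Cn^{-d}.
\]
Finally, $\|T_f\|_{S_k}\le\|T_f\|^{1-2/k}\|T_f\|_{\HS}^{2/k}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spin}]
The expectation in property~2 vanishes unless all positions lie in the $k$
special blocks. Suppose that $\ell_t$ of them lie in the $t$-th block. A product
of the signs of $\ell_t$ distinct Gaussians is orthogonal to all polynomials of
degree less than $\ell_t$. So property~2 follows from \eqref{eq:trace},
H\"older's inequality and Lemma~\ref{lem:op}.

For property~3 we compare with a symmetric matrix $X_N'$ of independent uniform
signs. A closed walk of length $k$ which misses one of the special blocks
contributes equally to $\E\tr X_N^k$ and to $\E\tr X_N'^{\,k}$. The other walks
go once around $B_1,\dots,B_k$, and there are $2kn^k$ of them. Their
contribution for $X_N'$ is zero. The distribution of $X_N$ is invariant under
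permutations within each $B_t$. Hence, with $f=\sgn G(1,1)$,
\begin{equation}\label{eq:diff}
\E\tr X_N^k-\E\tr X_N'^{\,k}=2kn^k\,\tr T_f^k=2kn^k\,\|T_f\|_{S_k}^k\,.
\end{equation}
In the last step we used that $k$ is even and that $T_f$ is self-adjoint, which
follows from $f(G^T)=f(G)$.

Let $g=G(1,1)$. By invariance, $\E|G|=\beta I$ for some $\beta>0$. Since
$\E\tr|G|^2=n^2$ and $\E\tr|G|^4\le3n^3$, H\"older's inequality gives
$\beta\ge\sqrt{n/3}$. The kernel of $T_g$ is $\beta\sum_aO(a,1)O'(a,1)$, so
$T_g$ is $\beta/n$ times an orthogonal projection of rank $n$. The function
$f-\sqrt{2/\pi}\,g$ is orthogonal to all polynomials of degree less than three.
By Lemma~\ref{lem:op},
\[
\|T_f\|_{S_k}\ge\sqrt{2/\pi}\;\beta\,n^{1/k-1}-Cn^{3(1/k-1/2)}\ge c\,n^{1/k-1/2}
\]
for large $n$. With \eqref{eq:diff} and Wigner's theorem we obtain
$\liminf\E\,m_k(\sigma_N)>m_k^{sc}$.

On the other hand, $X_N$ is a sum of $k+1$ symmetric matrices, each with
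independent centered entries bounded by one. By the standard norm bound for
such matrices, $\|A_N\|$ is bounded in every $L^p$. The semicircle law would
therefore imply $\E\,m_k(\sigma_N)\to m_k^{sc}$.
\end{proof}

\begin{remark}\label{rem:mom}
A bound on a fixed moment does not suffice in Theorem~\ref{th:main}, even if
all $\gamma_\ell$ vanish. We use a correction of Fourier coefficients in the
spirit of \cite{AGM}. Let $X_N$ be as above and put
$c(S)=\E\prod_{e\in S}X_N(e)$ for sets $S$ of positions. Put $M=4N^{4k}$ and
$\epsilon=M^{1/2-k}$. Let $Y_N$ be a symmetric sign matrix with density
\[
1-\frac{1-\epsilon}{\epsilon}\sum_{|S|\ge k}M^{-|S|}c(S)\prod_{e\in S}Y_N(e)
\]
with respect to the uniform distribution. This density is nonnegative, because
$\epsilon^{-1}\sum_{\ell\ge k}(N^2/M)^\ell\le1$. Now replace $X_N$ by $MY_N$
with probability $\epsilon$. The new ensemble has $\gamma_\ell(N)=0$ for all
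$\ell\ge1$, and the absolute moments of order $k-1$ of its entries are at most
$2$. Almost surely it agrees with $X_N$ for large $N$. So all $\Delta_p$ tend
to zero and the semicircle law fails.
\end{remark}

\section{Orthogonally invariant ensembles}\label{sec:inv}

Let $W$ be the GOE matrix with $\E e^{\tr JW}=e^{\tr J^2}$ for symmetric $J$.
Its entries have variance $1$ off the diagonal and $2$ on it. A \emph{Hermite
monomial} is a product, over distinct positions, of monic Hermite polynomials
for these variances. Up to constants depending only on their shape, the Hermite
monomials $H(Y)$ are the Taylor coefficients in $J$ of $e^{\tr JY-\tr J^2}$.

For $b\in\R^N$, possibly random, and an independent Haar matrix $O\in O(N)$, put
\[
Y_N=\sqrt N\;O\diag(b)\,O^T .
\]
Let $X_N$ be $Y_N$ with its diagonal divided by $\sqrt2$. Suppose that for some
$\alpha>0$ all Hermite monomials $H$ of degree $d\ge1$ satisfy
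\begin{equation}\label{eq:herm}
|\E H(Y_N)|\le C_d\,N^{-\alpha d}.
\end{equation}
The product in \eqref{eq:au1} is a linear combination of Hermite monomials in
$Y_N$ of degree at least $\ell$, with coefficients independent of $N$. The
product in \eqref{eq:au2} is $1$ plus such a combination of Hermite monomials of
positive degree. So $X_N$ is $\alpha$-almost uncorrelated. As in
Section~\ref{sec:proof} the diagonal is negligible, and $\sigma_N$ has the same
weak limit as $\frac1N\sum_i\delta_{b_i}$. It remains to choose $b$.

We will use that a polynomial of degree at most $d$ in a symmetric matrix $A$,
if invariant under conjugation by $O(N)$, is a linear combination of products
$\prod_j(\tr A^j)^{a_j}$ with $\sum_jja_j\le d$.

\subsection{Fluctuations of traces}

For a real sequence $\kappa=(\kappa_1,\kappa_2,\dots)$ we define a linear
functional $\cE_{N,\kappa}$ on polynomials in a symmetric matrix $A$ by the
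identity of formal power series
\begin{equation}\label{eq:formal}
\cE_{N,\kappa}\,e^{\tr JA}
=\exp\Big(\sum_{j\ge1}\frac{N\kappa_j}{2j}\Big(\frac2N\Big)^j\tr J^j\Big).
\end{equation}
It is invariant under conjugation, but need not be positive. For
$\kappa=(0,1,0,0,\dots)$ it is the expectation for $A=W/\sqrt N$. Let $[w^r]$
denote the coefficient of $w^r$, and put
\begin{gather*}
z(w)=w^{-1}+\sum_{j\ge1}\kappa_jw^{j-1},\qquad
m_j(\kappa)=\frac{[w^{-1}]\,z^{j+1}}{j+1},\\
\Sigma_{ij}(\kappa)=2\sum_{r\ge1}r\,\big([w^r]z^i\big)\big([w^{-r}]z^j\big).
\end{gather*}
Each $m_j$ and $\Sigma_{ij}$ is a polynomial in finitely many terms of $\kappa$.

\begin{lemma}\label{lem:clt}
As $N\to\infty$, the joint $\cE_{N,\kappa}$-moments of
$y_j=\tr A^j-Nm_j(\kappa)$ converge. The limits are given by the Gaussian
moment formula, with certain means and with covariances $\Sigma_{ij}(\kappa)$.
\end{lemma}

\begin{proof}
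A joint moment is computed by differentiating \eqref{eq:formal} at $J=0$ and
summing products of Kronecker symbols over the indices. So it is a polynomial
in $N$, $N^{-1}$ and finitely many $\kappa_j$. The lemma asserts that positive
powers of $N$ do not occur, and that the constant terms obey the Gaussian
moment formula. These are polynomial identities in $\kappa$. It suffices to
verify them for $\kappa_j=\frac1M\sum_{a=1}^M\theta_a^j$, with arbitrary $M$ and
$\theta_a>0$, because these $(\kappa_1,\dots,\kappa_M)$ fill a set with nonempty
interior. We may also assume that $M$ divides $N$.

Let $\Lambda$ be diagonal, with each $\theta_a$ repeated $N/M$ times, and let
$G$ be an $N\times N$ matrix of independent standard Gaussians. Then
$\cE_{N,\kappa}$ is the expectation for $A=G^T\Lambda G/N$, since
$\E e^{\tr JA}=\prod_i\det(I-2\Lambda_{ii}J/N)^{-1/2}$ for small $J$. Let $\nu$
be the probability measure whose Stieltjes transform $m(z)$ solves
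\[
z=-\frac1m+\frac1M\sum_a\frac{\theta_a}{1+\theta_am}\,.
\]
By Bai and Silverstein \cite[Theorem~1.1]{BS}, the variables
$\tr f(A)-N\int f\,d\nu$, for polynomials $f$, converge jointly in distribution
to a Gaussian family with covariance
\[
-\frac1{2\pi^2}\oint\!\!\oint
\frac{f(z_1)g(z_2)\,m'(z_1)m'(z_2)}{(m(z_1)-m(z_2))^2}\,dz_1\,dz_2 .
\]
Here the contours are large disjoint circles. The substitution $w=-m(z)$ gives
$z=z(w)$. It shows that $m_j(\nu)=m_j(\kappa)$ and, after expanding
$(w_1-w_2)^{-2}$, that the covariance of $x^i$ and $x^j$ is
$\Sigma_{ij}(\kappa)$.

The gradient of $\tr A^j$ with respect to $G$ is $2jN^{-1}\Lambda GA^{j-1}$,
whose Hilbert-Schmidt norm is bounded in every $L^p$. By the Gaussian
Poincar\'e inequality in $L^p$, so is $y_j-\E y_j$. Tightness then shows that
$\E y_j$ is bounded. Hence all joint moments converge as well.
\end{proof}

The existence of the measures $\mu_t$ in the next lemma is an instance of a
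phenomenon found by Bercovici and Voiculescu \cite{BV}. Curves on which a
Laurent polynomial is real are used in a related way in \cite{SS}.

\begin{lemma}\label{lem:pos}
Let $k\ge3$, and let $\kappa$ be given by $z(w)=w^{-1}+w+tw^{k-1}$ with $|t|$
small. Then the $m_j(\kappa)$ are the moments of a compactly supported
probability measure $\mu_t$ with a density. We have $\mu_0=\sigma_{sc}$ and
$m_k(\mu_t)=m_k^{sc}+t$. For every $L$ the matrix
$(\Sigma_{ij}(\kappa))_{1\le i,j\le L}$ is positive definite.
\end{lemma}

\begin{proof}
For $w=re^{i\phi}$ and $u=\cos\phi$ we have
\[
\operatorname{Im}z(w)=\sin\phi\,\big(r-r^{-1}+t\,r^{k-1}U_{k-2}(2u)\big).
\]
By the implicit function theorem, the bracket has a zero $r(u,t)$ which is
smooth near $[-1,1]\times\{0\}$, with $r(u,0)=1$. This defines a smooth Jordan
curve $\mathcal C$ around $0$ on which $z$ is real. On $\mathcal C$ the value of
$z$ is a smooth function of $(u,t)$ which equals $2u$ for $t=0$. For small $t$
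it is therefore increasing in $u$, and $z$ maps the upper half of $\mathcal C$
bijectively onto an interval. Let $w(x)$ be the inverse map. Integrating by
parts,
\[
m_j(\kappa)=-\frac1{2\pi i}\oint_{\mathcal C}z^j\,w\,dz
=\frac1\pi\int x^j\operatorname{Im}w(x)\,dx .
\]
Since $m_0(\kappa)=1$, this gives $\mu_t$. The statements on $\mu_0$ and
$m_k(\mu_t)$ are read off from the formulas.

Let $f=\sum_{j=1}^Lc_jx^j\ne0$ be real. Split $f(z(w))=f_++f_-$ into
nonnegative and negative powers of $w$, so that $f_-\neq0$. Write
$f_\pm=u_\pm+iv_\pm$. On $\mathcal C$ we have $v_-=-v_+$. The quadratic form is
real, so Green's formula gives
\begin{align*}
\sum_{i,j}c_ic_j\Sigma_{ij}
&=\frac1{\pi i}\oint_{\mathcal C}f_-\,df_+
=\frac1\pi\oint_{\mathcal C}(u_-\,dv_++v_-\,du_+)\\
&=\frac1\pi\oint_{\mathcal C}(u_+\,dv_+-u_-\,dv_-)\\
&=\frac1\pi\iint_{\mathrm{int}\,\mathcal C}|f_+'|^2
+\frac1\pi\iint_{\mathrm{ext}\,\mathcal C}|f_-'|^2>0 .\qedhere
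\end{align*}
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:opt}}

Suppose that (b) fails for some $k$. Then $k\ge3$, and $a_\ell<\ell/2-\ell/k$
for all multiples $\ell$ of $k$. So the following proposition contradicts (a).

\begin{proposition}\label{prop:div}
For every $k\ge3$ there is a $(\frac12-\frac1k)$-almost uncorrelated ensemble
such that $\sigma_N$ converges to a measure different from $\sigma_{sc}$, and
such that $\gamma_\ell(N)=0$ for large $N$ whenever $k$ does not divide $\ell$.
\end{proposition}

\begin{proof}
Fix a small $t\ne0$ and let $\kappa$ be as in Lemma~\ref{lem:pos}. We first fix
$L$ and show that, for large $N$, the functional $\cE_{N,\kappa}$ agrees with an
expectation on polynomials of degree at most $L$.

Let $y=(y_1,\dots,y_L)$. By Lemmas~\ref{lem:clt} and~\ref{lem:pos}, the vector
$(\cE_{N,\kappa}\,y^a)_{1\le|a|\le L}$ converges to the moment vector of a
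nondegenerate Gaussian distribution on $\R^L$. The limit is an interior point
of the convex hull of $\{(y^a)_{1\le|a|\le L}:y\in\R^L\}$. Otherwise a
separating hyperplane would give a nonzero nonnegative polynomial with
nonpositive Gaussian mean. The limit is then also interior to the convex hull
of finitely many of these points. Hence there is a finite set
$\mathcal Y\subset\R^L$ which, for every large $N$, carries a probability
distribution with moments $\cE_{N,\kappa}\,y^a$, $|a|\le L$.

Next, for large $N$ and every $y\in\mathcal Y$ there is $b\in\R^N$ with
\begin{equation}\label{eq:power}
\sum_ib_i^j=Nm_j(\mu_t)+y_j\qquad(1\le j\le L).
\end{equation}
To see this, let $q_i$ be the $i/N$-quantile of $\mu_t$ and try
$b_i=q_i+\sum_{a=0}^{L-1}c_aq_i^a$. The maps
$c\mapsto(\frac1N\sum_ib_i^j)_{j\le L}$ converge locally uniformly, together
with their derivatives. At $c=0$ the limit map has the value
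$(m_j(\mu_t))_{j\le L}$ and the Jacobian $(j\,m_{j-1+a}(\mu_t))_{j,a}$. This
matrix is invertible, since $\mu_t$ has infinite support. By the inverse
function theorem, for large $N$ the images contain a fixed neighborhood of
$(m_j(\mu_t))_{j\le L}$. This proves \eqref{eq:power}.

Draw $y$ from the distribution on $\mathcal Y$ and take the corresponding $b$.
The expectation for $A=O\diag(b)O^T$ agrees with $\cE_{N,\kappa}$ on invariant
polynomials of degree at most $L$. Both functionals are invariant, so by
averaging over $O(N)$ they agree on all polynomials of degree at most $L$.

Now let $L=L(N)\to\infty$ so slowly that the construction is possible for large
$N$ and $|y_j|\le\sqrt N$ on $\mathcal Y$. By \eqref{eq:power}, the empirical
measure of $b$ converges in moments, hence weakly, to $\mu_t\ne\sigma_{sc}$. By
\eqref{eq:formal}, up to degree $L(N)$ in $J$,
\[
\E\,e^{\tr JY_N-\tr J^2}=\exp\Big(\frac{2^{k-1}t}{k}\,N^{1-k/2}\tr J^k\Big).
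\]
So for a Hermite monomial $H$ of degree $d\le L(N)$, the expectation
$\E H(Y_N)$ vanishes unless $k$ divides $d$, and it is at most
$C_dN^{(1-k/2)d/k}$ in modulus. This is \eqref{eq:herm} with
$\alpha=\frac12-\frac1k$. A product of $\ell$ distinct entries is itself a
Hermite monomial of degree $\ell$, which gives the last assertion.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:limits}}

Here $b$ will be deterministic. The next lemma is close in spirit to the
analysis of invariant polynomials under the GOE by Kunisky, Moore and Wein
\cite{KMW}.

\begin{lemma}\label{lem:inv}
If $\big|\sum_ib_i^j-Nm_j^{sc}\big|\le C_jN^{j\delta}$ for all $j$, then
\eqref{eq:herm} holds with $\alpha=1/2-\delta$.
\end{lemma}

\begin{proof}
Let $H$ have degree $d$, and let $\bar H(Y)$ be the average of $H(OYO^T)$ over
$O\in O(N)$. The monomial $H$ depends on a principal submatrix of size
$r\le2d$. For fixed $O$, the cross covariance of these submatrices of $W$ and
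$OWO^T$, in standardized coordinates, has norm at most $\|O_{[r]}\|^2$. By
Lemma~\ref{lem:gauss} and \eqref{eq:corner},
\[
\E\big(\bar H(W)^2\big)=\E\big(H(W)H(OWO^T)\big)\le C_dN^{-d}.
\]
Write $\bar H(Y)=\sum_ac_ay^a$, where $y_j=\tr(Y/\sqrt N)^j-Nm_j^{sc}$ and
$\sum_jja_j\le d$. By Lemmas~\ref{lem:clt} and~\ref{lem:pos} with $t=0$, the
Gram matrix of these monomials $y^a$ under the GOE converges to a positive
definite matrix. Hence $|c_a|\le C_dN^{-d/2}$ for large $N$. Evaluating at
$Y=\sqrt N\diag(b)$ gives $|\E H(Y_N)|\le C_dN^{-d/2+d\delta}$.
\end{proof}

Let $\mu$ satisfy the conditions of Theorem~\ref{th:limits}. Put $h=n-1$ if
$n\delta=1$, and $h=n+1$ if $n\delta<1$. We claim that $\mu$ is a weak limit of
compactly supported probability measures $\nu_r$ with
\begin{equation}\label{eq:approx}
m_j(\nu_r)=m_j^{sc}\quad(1\le j\le h),\qquad\sup_rm_n(\nu_r)<\infty .
\end{equation}

We first arrange that the equalities hold in the limit $r\to\infty$. Let
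$\mu^{(r)}$ be the restriction of $\mu$ to $[-r,r]$. If $n\delta=1$, we simply
normalize $\mu^{(r)}$. If $n\delta<1$, then $\vartheta=-\int U_n\,d\mu\ge0$. Put
$\zeta=-\int U_{n+1}\,d\mu^{(r)}$, and add to $\mu^{(r)}$ the masses
\[
\tfrac12\Big(\big(\vartheta+\tfrac1r\big)M^{-n}\pm\zeta M^{-n-1}\Big)
\qquad\text{at the points }\pm M .
\]
For large $M$ they are positive and small. As $M\to\infty$, their contribution
to the integral of $U_j$ tends to $0$ for $j<n$, to $\vartheta+1/r$ for $j=n$,
and to $\zeta$ for $j=n+1$. We choose $M=M(r)$ large and normalize.

In both cases we obtain compactly supported probability measures
$\nu_r'\to\mu$ with bounded $n$-th moments and with
$c_j=\int U_j\,d\nu_r'\to0$ for $1\le j\le h$. Let
$\epsilon=\sum_{j=1}^h(j+1)|c_j|$. Since $|U_j|\le j+1$ on $[-2,2]$,
\[
\nu_r=\frac1{1+\epsilon}\Big(\nu_r'+\Big(\epsilon-\sum_{j=1}^hc_jU_j\Big)\sigma_{sc}\Big)
\]
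is a probability measure. By orthonormality it annihilates $U_1,\dots,U_h$.
This proves the claim.

Finally, let $b_i$ be the $i/N$-quantile of $\nu_r$. For fixed $r$ and $j$ we
have $\sum_ib_i^j=Nm_j(\nu_r)+O(1)$. By \eqref{eq:approx}, the difference
$\sum_ib_i^j-Nm_j^{sc}$ is
\begin{itemize}
\item $O(1)$ if $j\le h$, which includes all $j$ with $j\delta<1$;
\item at most $CN$ in modulus for large $N$, with $C$ independent of $r$, if
$j\delta=1$;
\item $O(N)=o(N^{j\delta})$ if $j\delta>1$.
\end{itemize}
If $r=r(N)\to\infty$ slowly enough, the hypothesis of Lemma~\ref{lem:inv}
therefore holds for every $j$, and $\frac1N\sum_i\delta_{b_i}\to\mu$ weakly. The
resulting ensemble is $\alpha$-almost uncorrelated and has the limit $\mu$.
\qed

\begin{thebibliography}{99}

\bibitem{AGM} N.~Alon, O.~Goldreich, Y.~Mansour: Almost $k$-wise independence
versus $k$-wise independence. Inform. Process. Lett. 88 (2003), 107--110.

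\bibitem{AGZ} G.~Anderson, A.~Guionnet, O.~Zeitouni: \emph{An Introduction to
Random Matrices}. Cambridge University Press, 2010.

\bibitem{BS} Z.~D.~Bai, J.~W.~Silverstein: CLT for linear spectral statistics
of large-dimensional sample covariance matrices. Ann. Probab. 32 (2004),
553--605.

\bibitem{BT} D.~Banerjee, H.~Talukdar: Semicircular law with a few independent
entries in a random matrix. arXiv:2608.17648.

\bibitem{BV} H.~Bercovici, D.~Voiculescu: Superconvergence to the central limit
and failure of the Cram\'er theorem for free random variables. Probab. Theory
Related Fields 103 (1995), 215--222.

\bibitem{CFK} R.~Catalano, M.~Fleermann, W.~Kirsch: Random band and block
matrices with correlated entries. arXiv:2202.04707.

\bibitem{Chin} C.~W.~Chin: Necessary and sufficient conditions for convergence
to the semicircle distribution. arXiv:2105.09519.

\bibitem{FKK} M.~Fleermann, W.~Kirsch, T.~Kriecherbauer: The almost sure
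semicircle law for random band matrices with dependent entries. Stochastic
Process. Appl. 131 (2021), 172--200.

\bibitem{FKK2} M.~Fleermann, W.~Kirsch, T.~Kriecherbauer: Local semicircle law
for Curie-Weiss type ensembles. Electron. J. Probab. 27 (2022), 1--27.

\bibitem{GNT} F.~G\"otze, A.~Naumov, A.~Tikhomirov: Semicircle law for a class
of random matrices with dependent entries. arXiv:1211.0389.

\bibitem{Gowers} W.~T.~Gowers: Quasirandom groups. Combin. Probab. Comput. 17
(2008), 363--387.

\bibitem{HKW} W.~Hochst\"attler, W.~Kirsch, S.~Warzel: Semicircle law for a
matrix ensemble with dependent entries. J. Theoret. Probab. 29 (2016),
1047--1068; arXiv:1401.6636.

\bibitem{KTV} T.~Krajewski, A.~Tanasa, D.~L.~Vu: Wigner law for matrices with
dependent entries -- a perturbative approach. arXiv:1609.01873.

\bibitem{KMW} D.~Kunisky, C.~Moore, A.~S.~Wein: Tensor cumulants for
statistical inference on invariant distributions. arXiv:2404.18735.

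\bibitem{MPP} F.~Merlev\`ede, C.~Peligrad, M.~Peligrad: On the universality of
spectral limit for random matrices with martingale differences entries.
arXiv:1306.2048.

\bibitem{SS} B.~Shapiro, F.~\v{S}tampach: Non-self-adjoint Toeplitz matrices
whose principal submatrices have real spectrum. Constr. Approx. 49 (2019),
191--226.

\bibitem{Sodin} S.~Sodin: Random matrices, non-backtracking walks, and
orthogonal polynomials. J. Math. Phys. 48 (2007), 123503.

\end{thebibliography}

\end{document}
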